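\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\Cap}{{\rm cap}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Metastability of critical zero-range processes]
{Metastable behavior of critical zero-range processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We present a criterion for the metastability of Markov chains which
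requires only an approximate solution, in the $H_{-1}$ norm, of a
Poisson equation. It involves no estimate on the mixing inside the
wells.

As an application, we give a short proof of a theorem of Landim,
Marcondes and Seo: in the time-scale $N^2\log N$, the condensate of a
critical zero-range process with $N$ particles on a finite set moves
as a Markov chain whose rates are proportional to the capacities of
the underlying random walk. The proof compares the gradient of one
explicit function with one explicit flow. It does not use
reversibility, so the theorem extends to every irreducible walk whose
stationary measure is uniform.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Zero-range processes with decreasing jump rates are among the simplest
conservative dynamics in which a macroscopic fraction of the particles
gathers on one site \cite{Ev, JMP, GSS}. In the family considered
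here, $N$ particles move on a fixed finite set $S$. A site $x$ which
holds $k$ particles sends one of them to $y$ at rate $g(k)\,r(x,y)$,
where $r$ are the rates of an irreducible random walk, $g(1)=1$, and
$g(k)=[k/(k-1)]^\alpha$ for $k\ge2$.

\subsection*{The evolution of the condensate.}

For $\alpha\ge1$, a typical configuration has all but $o(N)$ particles
on a single site, the condensate. The configurations with the
condensate at a given site form a well. For $\alpha>1$, the motion
among the wells is asymptotically Markovian in the time-scale
$N^{1+\alpha}$. This was proved by Beltr\'an and Landim \cite{BL3} for
reversible walks, and by Landim \cite{Lan} and Seo \cite{Seo} for
non-reversible ones.

The critical case $\alpha=1$ was settled, for symmetric $r$, by
Landim, Marcondes and Seo \cite{LMS}. The time-scale is $N^2\log N$,
and the wells are so large that the process does not visit all their
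points. The proof in \cite{LMS} has two parts. The limit is identified
through a resolvent equation, which is analyzed with a local spectral
gap and a decomposition of the state space into wells and tubes.
Tightness follows from an escape estimate which is uniform over each
well, and which rests on capacity bounds and on an intricate
super-harmonic function. The same function is used in \cite{LMS2} to
start the process from a single configuration. To our knowledge these
are the only proofs, and the asymmetric critical case has remained
open; see \cite[Section 1]{LMS2} and \cite[Section 1]{KL}.

\subsection*{An $H_{-1}$ approach.}

Let $\ms L_N$ be the generator of the speeded-up process and $L$ the
expected limiting generator. Given $f:S\to\bb R$, we look for bounded
functions $V_N$ and $G_N$, close to $f$ and $Lf$ on the wells, such
that $\ms L_NV_N-G_N$ is small in the $H_{-1}$ norm. The
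Kipnis--Varadhan inequality then shows that the time integral of this
difference is small \emph{uniformly in time}. Because of this
uniformity, a single estimate gives both tightness and the martingale
problem.

\subsection*{Back to critical zero-range processes.}

We take for $G_N$ the affine interpolation of $Lf$. For $\alpha=1$,
this function is exactly the divergence of a flow written in terms of
harmonic numbers. The flow is close to a quadratic vector field on the
simplex, and this field coincides, on the edges of the simplex, with
the gradient of an explicit rational function $V$. The error is small
because three sites are rarely macroscopically occupied at the same
time.

This proves \cite[Theorem 3.5]{LMS} as stated there (we use the
numbering of the arXiv version). The resolvent equation, the spectral
gap, the tubes, the capacity bounds and the super-harmonic function
are not needed, and neither is reversibility. We rely only on standard
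facts about martingales and weak convergence.

\subsection*{Earlier ideas used here.}

The definition of metastability and the martingale strategy are those
of \cite{BL1, BL2}. The use of Poisson equations in this context comes
from \cite{LS, OR}. Lemma \ref{lkv} is the inequality of Kipnis and
Varadhan \cite{KV} in the form of \cite[Lemma 2.4]{KLO}, and its proof
is the forward--backward martingale argument of \cite{LZ}. Beltr\'an
and Landim \cite{BL4} applied this inequality to metastability, in
combination with local spectral gaps. From $L^2$ initial states they
obtained the convergence of finite-dimensional distributions, while
their tightness result assumes a uniform escape estimate. A related
method, in which equilibrium potentials are approximated in $H^1$, was
introduced in \cite{KS} and applied to super-critical two-species
zero-range processes in \cite{KL}.

The profile $3t^2-2t^3$ along the edges of the simplex, and the use of
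the equilibrium potentials of the walk in the transversal directions,
are taken from the test functions of \cite{BL3, LMS}. Test flows for
zero-range processes appear in \cite{Seo}. The contributions of this
article are the criterion of Theorem \ref{t1}, the exact flow of Lemma
\ref{lflow}, and the closed formula \eqref{V}.

\section{Metastability of Markov chains}
\label{sec2}

For each $N$, let $\xi_N(\cdot)$ be an irreducible continuous-time
Markov chain on a finite set $\mc H_N$, with generator $\ms L_N$ and
stationary state $\mu_N$. Write $\mb P^N_\nu$ and $\mb E^N_\nu$ for
its law and expectation when the initial distribution is $\nu$.

Let $S$ be a finite set, and let $\mc E^x_N$, $x\in S$, be disjoint,
non-empty subsets of $\mc H_N$, called wells. Set
$\mc E_N=\bigcup_x\mc E^x_N$ and $\Delta_N=\mc H_N\setminus\mc E_N$.
With $\chi_{\mc A}$ the indicator of a set $\mc A$, put
\begin{equation*}
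\delta_N(t)\;=\;\int_0^t\chi_{\Delta_N}(\xi_N(s))\,ds\;,\qquad
\sigma_N(t)\;=\;\sup\{s\ge0: s-\delta_N(s)\le t\}\;.
\end{equation*}
The process $\xi_N(\sigma_N(t))$ is the trace of $\xi_N(\cdot)$ on
$\mc E_N$. The \emph{order process} is defined by $Y_N(t)=x$ if
$\xi_N(\sigma_N(t))\in\mc E^x_N$.

Fix $x_0\in S$, the generator $L$ of a Markov chain on $S$, and
probability measures $\nu_N$ on $\mc E_N$. The next definition is the
one used in \cite{LMS}.

\begin{definition}
\label{def1}
The chains $\xi_N(\cdot)$ are
$(\nu_N,\{\mc E^x_N:x\in S\},\delta_{x_0},L)$-metastable if:

\smallskip\noindent{\rm (A)} Under $\mb P^N_{\nu_N}$, the process
$Y_N(\cdot)$ converges in law, in the Skorohod space $D(\bb R_+,S)$,
to the Markov chain with generator $L$ started at $x_0$.

\smallskip\noindent{\rm (B)} For every $t>0$,
$\lim_{N\to\infty}\mb E^N_{\nu_N}[\delta_N(t)]=0$.
\end{definition}

\subsection*{Main result}

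Let $\<\cdot,\cdot\>_{\mu_N}$ be the scalar product of $L^2(\mu_N)$,
and let $\bb D_N(F)=\<F,-\ms L_NF\>_{\mu_N}$. For
$H:\mc H_N\to\bb R$, denote by $\|H\|_{-1}$ the smallest
$c\in[0,\infty]$ such that
\begin{equation*}
|\<F,H\>_{\mu_N}|\;\le\;c\;\bb D_N(F)^{1/2}
\quad\text{for all } F:\mc H_N\to\bb R\;.
\end{equation*}
The norm is finite exactly when $H$ has mean zero. Write $\mu^x_N$ for
$\mu_N$ conditioned on $\mc E^x_N$. Our first hypothesis is condition
(C1) of \cite{LMS}.

\smallskip\noindent{\bf (C1)} For each $x\in S$,
$\mu_N(\Delta_N)/\mu_N(\mc E^x_N)\to0$. Moreover,
$\nu_N(\mc E^{x_0}_N)=1$, and there is a finite constant $C_1$ such
that, for all $N$,
\begin{equation}
\label{l2}
\sum_{\eta\in\mc E^{x_0}_N}\frac{\nu_N(\eta)^2}{\mu^{x_0}_N(\eta)}
\;\le\;C_1\;.
\end{equation}

The second one asks for an approximate solution of a Poisson equation.

\smallskip\noindent{\bf (P)} For each $f:S\to\bb R$ there are
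functions $V_N,G_N:\mc H_N\to\bb R$, bounded uniformly in $N$, such
that
\begin{gather}
\label{P1}
\lim_{N\to\infty}\max_{x\in S}\max_{\eta\in\mc E^x_N}
\big\{\,|V_N(\eta)-f(x)|+|G_N(\eta)-(Lf)(x)|\,\big\}\;=\;0\;,\\
\label{P2}
\lim_{N\to\infty}
\frac{\|\ms L_NV_N-G_N\|_{-1}^2}{\mu_N(\mc E^{x_0}_N)}\;=\;0\;.
\end{gather}

\begin{thm}
\label{t1}
Under conditions {\rm (C1)} and {\rm (P)}, the chains $\xi_N(\cdot)$
are $(\nu_N,\{\mc E^x_N:x\in S\},\delta_{x_0},L)$-metastable.
\end{thm}

This theorem is proved in Section \ref{sec4}.

\section{Critical zero-range processes}
\label{sec3}

Let $\kappa=|S|\ge2$. Let $r$ be the jump rates of an irreducible
random walk on $S$, with $r(x,x)=0$, and let $L_X$ be its generator.
We assume that the uniform measure is stationary:
\begin{equation}
\label{unif}
\sum_{y\in S}r(x,y)\;=\;\sum_{y\in S}r(y,x)\;,\qquad x\in S\;.
\end{equation}
This holds, in particular, if $r$ is symmetric. For
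$\varphi,\phi:S\to\bb R$, put
\begin{equation*}
D(\varphi,\phi)\;=\;\sum_{z\in S}\varphi(z)\,(-L_X\phi)(z)\;.
\end{equation*}
By \eqref{unif}, this form vanishes when either argument is constant,
and $D(\varphi,\varphi)=\frac12\sum_{x,y}r(x,y)[\varphi(y)-\varphi(x)]^2$.

Let $a(0)=1$ and $a(n)=n$ for $n\ge1$. Let $g(0)=0$ and
$g(n)=a(n)/a(n-1)$ for $n\ge1$. Denote by $\mc H_N$ the set of
$\eta\in\{0,1,\dots\}^S$ with $\sum_x\eta_x=N$, and by $\mf d^x$ the
configuration with a single particle, placed at $x$. The critical
zero-range process, speeded up by $\theta_N=N^2\log N$, is the chain
$\xi_N(\cdot)$ on $\mc H_N$ with generator
\begin{equation*}
(\ms L_NF)(\eta)\;=\;\theta_N\sum_{x,y\in S}g(\eta_x)\,r(x,y)\,
[\,F(\eta-\mf d^x+\mf d^y)-F(\eta)\,]\;.
\end{equation*}
Set
\begin{equation*}
w(\eta)\;=\;\prod_{x\in S}\frac1{a(\eta_x)}\;,\qquad
Z_N\;=\;\sum_{\eta\in\mc H_N}w(\eta)\;,\qquad
\mu_N(\eta)\;=\;\frac{w(\eta)}{Z_N}\;\cdot
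\end{equation*}
For $F:\mc H_N\to\bb R$ and $\zeta\in\mc H_{N-1}$, define
$F_\zeta:S\to\bb R$ by $F_\zeta(z)=F(\zeta+\mf d^z)$. Since
$w(\zeta+\mf d^x)\,g(\zeta_x+1)=w(\zeta)$, the substitution
$\eta=\zeta+\mf d^x$ gives
\begin{equation}
\label{parts}
\<F,-\ms L_NF'\>_{\mu_N}\;=\;\frac{\theta_N}{Z_N}
\sum_{\zeta\in\mc H_{N-1}}w(\zeta)\,D(F_\zeta,F'_\zeta)
\end{equation}
for all $F,F':\mc H_N\to\bb R$. The choice $F=1$ shows that $\mu_N$ is
the stationary state.

\subsection*{Condensation of particles}

Let $\ell_N=\lfloor N/\log N\rfloor$ and
\begin{equation*}
\mc E^x_N\;=\;\{\eta\in\mc H_N:\eta_x\ge N-\ell_N\}\;,\qquad x\in S\;.
\end{equation*}
Throughout, $N$ is large enough for these sets to be disjoint. The
next statement is \cite[Theorem 3.3]{LMS}. We reprove it in Section
\ref{sec5}.

\begin{thm}
\label{t2}
For each $x\in S$, $\lim_{N\to\infty}\mu_N(\mc E^x_N)=1/\kappa$.
\end{thm}

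\subsection*{Metastable behavior}

For $x\ne y$, let $h_{x,y}(z)$ be the probability that the walk
started at $z$ hits $x$ before $y$. The capacity between $x$ and $y$
is $\Cap_X(x,y)=\kappa^{-1}D(h_{x,y},h_{x,y})$. It is symmetric
because $h_{y,x}=1-h_{x,y}$. From now on, $L$ is the generator
\begin{equation}
\label{L}
(Lf)(x)\;=\;\sum_{y\ne x}R(x,y)\,[f(y)-f(x)]\;,\qquad
R(x,y)\;=\;6\,\kappa\,\Cap_X(x,y)\;.
\end{equation}

\begin{thm}
\label{t3}
Assume \eqref{unif}. Fix $x_0\in S$ and probability measures $\nu_N$
on $\mc E^{x_0}_N$ which satisfy \eqref{l2}. Then the critical
zero-range processes $\xi_N(\cdot)$ are
$(\nu_N,\{\mc E^x_N:x\in S\},\delta_{x_0},L)$-metastable, with $L$
given by \eqref{L}.
\end{thm}

The proof is completed in Section \ref{sec6}.

\begin{rem}
For symmetric $r$, this is \cite[Theorem 3.5]{LMS}, with the same
wells, initial states and topology. The extension to non-reversible
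walks was predicted in \cite[Remark 3.8]{LMS}.
\end{rem}

\begin{rem}
The only properties of $\ell_N$ that we use are $\ell_N/N\to0$ and
$\log\ell_N/\log N\to1$. Hypothesis \eqref{l2}, on the other hand, is
essential to the argument. We do not treat the process started from a
single configuration, which is the subject of \cite{LMS2}.
\end{rem}

\section{Proof of Theorem \ref{t1}}
\label{sec4}

By \eqref{l2} and the Cauchy--Schwarz inequality, every non-negative
functional $\Theta$ of the trajectory satisfies
\begin{equation}
\label{cs}
\mb E^N_{\nu_N}[\Theta]^2\;\le\;
\frac{C_1}{\mu_N(\mc E^{x_0}_N)}\;\mb E^N_{\mu_N}[\Theta^2]\;.
\end{equation}
As $\mb E^N_{\mu_N}[\delta_N(t)^2]\le t\,\mb E^N_{\mu_N}[\delta_N(t)]
=t^2\mu_N(\Delta_N)$, condition (B) follows from (C1). The proof of
(A) uses two lemmata. The first is classical, and we recall its proof.

\begin{lem}
\label{lkv}
For all $H:\mc H_N\to\bb R$ and $T>0$,
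\begin{equation*}
\mb E^N_{\mu_N}\Big[\,\sup_{t\le T}
\Big(\int_0^tH(\xi_N(s))\,ds\Big)^2\,\Big]
\;\le\;13\,T\,\|H\|_{-1}^2\;.
\end{equation*}
\end{lem}

\begin{proof}
We may assume that $H$ has mean zero. Let $\ms L_N^*$ be the adjoint
of $\ms L_N$ in $L^2(\mu_N)$. By irreducibility, there is a function
$U$ with $-(\ms L_N+\ms L_N^*)U=2H$. Since
$\bb D_N(U)=\<U,H\>_{\mu_N}$, we have $\bb D_N(U)\le\|H\|_{-1}^2$.

Under $\mb P^N_{\mu_N}$, the right-continuous version of
$(\xi_N(T-t))_{t\le T}$ is a stationary chain with generator
$\ms L_N^*$. Let $M$ and $M^*$ be the Dynkin martingales of $U$,
started at $0$, for the forward and the reversed chain. Both have
second moment $2T\,\bb D_N(U)$ at time $T$. For each $t\le T$, almost
surely,
\begin{equation*}
2\int_0^tH(\xi_N(s))\,ds\;=\;M(t)+M^*(T)-M^*(T-t)\;,
\end{equation*}
because the boundary terms cancel. By Doob's inequality, the supremum
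over rational $t\le T$ of the absolute value of the right-hand side
has $L^2$ norm at most $5\,[2T\,\bb D_N(U)]^{1/2}$. The left-hand side
is continuous in $t$, and the lemma follows.
\end{proof}

We now work under $\mb P^N_{\nu_N}$. Let $(\ms F_t)$ be the usual
augmentation of the filtration of $\xi_N(\cdot)$. Since
$\{\sigma_N(t)<s\}=\{s-\delta_N(s)>t\}$, each $\sigma_N(t)$ is a
stopping time. The process $Y_N(\cdot)$ is right-continuous and
adapted to $\ms G_t=\ms F_{\sigma_N(t)}$, and $Y_N(0)=x_0$.

\begin{lem}
\label{ltime}
Fix $T>0$ and functions $V_N$, $G_N$ bounded by a constant $C_0$. Let
$H_N=\ms L_NV_N-G_N$. There are a bounded, right-continuous
$(\ms G_t)$-martingale $M_N$ and a constant $C=C(C_0,T)$ such that,
for all $t\le T$,
\begin{multline*}
\Big|\,V_N(\xi_N(\sigma_N(t)))
-\int_0^tG_N(\xi_N(\sigma_N(s)))\,ds-M_N(t)\,\Big|\\
\le\;C\,\delta_N(T+1)\;+\;
\sup_{t'\le T+1}\Big|\int_0^{t'}H_N(\xi_N(s))\,ds\,\Big|\;.
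\end{multline*}
\end{lem}

\begin{proof}
Let $\rho(t)=\min\{\sigma_N(t),T+1\}$. By optional sampling,
\begin{equation*}
M_N(t)\;=\;V_N(\xi_N(\rho(t)))
-\int_0^{\rho(t)}(G_N+H_N)(\xi_N(s))\,ds
\end{equation*}
is a $(\ms G_t)$-martingale. If $\delta_N(T+1)\ge1$, the inequality
holds because $V_N$ and $G_N$ are bounded. If $\delta_N(T+1)<1$, then
$\rho(t)=\sigma_N(t)$ for $t\le T$. In this case it suffices to note
that
\begin{equation*}
\int_0^tG_N(\xi_N(\sigma_N(s)))\,ds\;=\;
\int_0^{\sigma_N(t)}(G_N\,\chi_{\mc E_N})(\xi_N(s))\,ds\;,
\end{equation*}
and that removing the indicator changes the last integral by at most
$C_0\,\delta_N(T+1)$.
\end{proof}

Fix $f:S\to\bb R$ and $T>0$. For a trajectory $Y$ in $D(\bb R_+,S)$,
write
\begin{equation*}
\mf M^f_t(Y)\;=\;f(Y(t))-\int_0^t(Lf)(Y(s))\,ds\;.
\end{equation*}
Apply Lemma \ref{ltime} to the functions given by condition (P). The
expectation of the right-hand side vanishes as $N\to\infty$: the first
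term by (B), and the second by \eqref{cs}, Lemma \ref{lkv} and
\eqref{P2}. Hence, by \eqref{P1},
\begin{equation*}
\epsilon_N(f,T)\;:=\;\mb E^N_{\nu_N}
\Big[\,\sup_{t\le T}\big|\,\mf M^f_t(Y_N)-M_N(t)\,\big|\,\Big]
\;\longrightarrow\;0\;.
\end{equation*}
Consequently, for all $(\ms G_t)$-stopping times $\tau\le\tau'\le T$
and all $\ms G_\tau$-measurable random variables $h$ with $|h|\le1$,
\begin{equation}
\label{key}
\Big|\,\mb E^N_{\nu_N}\big[\,h\,
\{\mf M^f_{\tau'}(Y_N)-\mf M^f_\tau(Y_N)\}\,\big]\,\Big|
\;\le\;2\,\epsilon_N(f,T)\;.
\end{equation}

\subsection*{Tightness}

As $S$ is finite, Aldous' criterion \cite{Al} gives the tightness of
the laws of $Y_N(\cdot)$ provided that, for each $T$,
\begin{equation}
\label{aldous}
\lim_{b_0\to0}\,\limsup_{N\to\infty}\,\sup_{\tau\le T,\;0\le b\le b_0}
\mb P^N_{\nu_N}\big[\,Y_N(\tau+b)\ne Y_N(\tau)\,\big]\;=\;0\;,
\end{equation}
where $\tau$ runs over the $(\ms G_t)$-stopping times. Fix $x\in S$
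and $b\le1$. Apply \eqref{key} with $f=\chi_{\{x\}}$,
$h=f(Y_N(\tau))$, $\tau'=\tau+b$, and $T+1$ in place of $T$. This gives
\begin{equation*}
\mb P^N_{\nu_N}\big[\,Y_N(\tau)=x\,,\,Y_N(\tau+b)\ne x\,\big]
\;\le\;b\,\|Lf\|_\infty+2\,\epsilon_N(f,T+1)\;.
\end{equation*}
Summing over $x$ yields \eqref{aldous}.

\subsection*{Uniqueness}

Let $\bb Q$ be a limit point of the laws of $Y_N(\cdot)$. It is
concentrated on trajectories which start at $x_0$. Take times
$s_1,\dots,s_k\le s<t$ outside the countable set of fixed
discontinuities of $\bb Q$, and a function $h:S^k\to[-1,1]$. The
functional
\begin{equation*}
Y\;\longmapsto\;h(Y(s_1),\dots,Y(s_k))\,
\{\mf M^f_t(Y)-\mf M^f_s(Y)\}
\end{equation*}
is bounded and $\bb Q$-almost surely continuous. By \eqref{key}, its
$\bb Q$-expectation is zero. By right-continuity, this extends to all
times. Thus $\bb Q$ solves the martingale problem for $L$ started at
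$x_0$. On a finite state space, the only solution is the law of the
chain generated by $L$ \cite[Section 4.4]{EK}. This proves (A) and
Theorem \ref{t1}. \qed

\begin{rem}
The general criterion \cite[Theorem 2.2]{LMS} is not used in this
article, but it follows from the same lines. It replaces (P) with two
hypotheses. Condition (C2) says that the probability of reaching
another well before time $b$, maximized over the starting point in
$\mc E_N$, vanishes as $N\to\infty$ and then $b\to0$. Condition (C3)
says that, for all $\lambda>0$, $f$ and $t$, the solution of
$(\lambda-\ms L_N)F_N=\sum_x[(\lambda-L)f](x)\,\chi_{\mc E^x_N}$
satisfies
$\mb E^N_{\nu_N}|F_N(\xi_N(\sigma_N(t)))-f(Y_N(t))|\to0$.

Assume these and (C1). On the event $\{\delta_N(T+2)<b_0\}$, with
$b\le b_0<1$ and $\tau\le T$, we have
$\sigma_N(\tau+b)-\sigma_N(\tau)<2b_0$. Hence (B), (C2) and the strong
Markov property at the stopping time $\sigma_N(\tau)$ give
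\eqref{aldous}. Next, apply Lemma \ref{ltime} to $V_N=F_N$ and
$G_N=\ms L_NF_N$, which are uniformly bounded by the maximum
principle. Here $H_N=0$, and $G_N-(Lf)(x)=\lambda[F_N-f(x)]$ on
$\mc E^x_N$. By (B), (C3) and dominated convergence,
$\mb E^N_{\nu_N}|\mf M^f_t(Y_N)-M_N(t)|\to0$ for each $t\le T$. This
is all that the uniqueness step requires.
\end{rem}

\section{Condensation}
\label{sec5}

We return to the zero-range process. From here on, $C$ denotes a
finite constant which may change from line to line and depends only on
$S$, $r$ and the function $f$ of Section \ref{sec6}. Let
\begin{equation}
\label{Lambda}
\Lambda(n)\;=\;\sum_{k=0}^n\frac1{a(k)}\;,\qquad\text{so that}\qquad
\log a(n)\;\le\;\Lambda(n)\;\le\;2+\log a(n)\;.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}]
A configuration of $\mc H_N$ is determined by its coordinates outside
$x$, and $\eta_x\,w(\eta)\le\prod_{z\ne x}a(\eta_z)^{-1}$. Therefore,
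\begin{equation*}
N\,Z_N\;=\;\sum_{x\in S}\sum_{\eta\in\mc H_N}\eta_x\,w(\eta)
\;\le\;\kappa\,\Lambda(N)^{\kappa-1}\;.
\end{equation*}
On the other hand, $a(\eta_x)\le N$, and $\mc E^x_N$ contains every
configuration with $\eta_z\le\ell_N/\kappa$ for all $z\ne x$. Hence
\begin{equation*}
N\sum_{\eta\in\mc E^x_N}w(\eta)\;\ge\;
\Lambda(\lfloor\ell_N/\kappa\rfloor)^{\kappa-1}\;.
\end{equation*}
By \eqref{Lambda}, both $\Lambda(N)$ and
$\Lambda(\lfloor\ell_N/\kappa\rfloor)$ are equal to $[1+o(1)]\log N$.
Thus $\liminf_N\mu_N(\mc E^x_N)\ge1/\kappa$ for each $x$, and the
theorem follows because the $\kappa$ wells are disjoint.
\end{proof}

The same two bounds show that
\begin{equation}
\label{Z}
Z_N\;=\;[1+o(1)]\;\frac{\kappa\,(\log N)^{\kappa-1}}N\;\cdot
\end{equation}
For $u\in[0,\infty)^S$, let $q(u)=\sum_{\{x,y,z\}}u_xu_yu_z$, where
the sum runs over the subsets of $S$ with three elements. If
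$\kappa=2$, then $q=0$.

\begin{lem}
\label{lthree}
We have
\begin{equation*}
\frac1{Z_N}\sum_{\zeta\in\mc H_{N-1}}w(\zeta)\,
\Big\{\,q(\zeta/N)+\frac1{(\log N)^2}\,\Big\}
\;\le\;\frac C{(\log N)^2}\;\cdot
\end{equation*}
\end{lem}

\begin{proof}
Fix distinct sites $x,y,z$. The product
$\zeta_x\zeta_y\zeta_z\,w(\zeta)$ is at most
$\prod_{z'\ne x,y,z}a(\zeta_{z'})^{-1}$. Each of $\zeta_x$, $\zeta_y$
takes at most $N$ values, and $\zeta_z$ is determined by the other
coordinates. Hence
$\sum_\zeta w(\zeta)\,\zeta_x\zeta_y\zeta_z\le N^2\Lambda(N)^{\kappa-3}$.
The lemma follows from \eqref{Z}, which also gives $Z_{N-1}\le CZ_N$.
\end{proof}

\section{Proof of Theorem \ref{t3}}
\label{sec6}

Condition (C1) holds by Theorem \ref{t2} and the hypothesis on
$\nu_N$. It remains to verify (P). Fix $f:S\to\bb R$ and let
\begin{equation}
\label{G}
G_N(\eta)\;=\;\sum_{x\in S}\frac{\eta_x}N\,(Lf)(x)\;.
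\end{equation}
We write $G_N$ as the divergence of a flow, and then find a function
whose gradient is close to this flow.

For $x\ne y$, let $f^{x,y}=f(y)+[f(x)-f(y)]\,h_{x,y}$. This function
agrees with $f$ on $\{x,y\}$, and $f^{x,y}=f^{y,x}$. The function
$L_Xh_{x,y}$ vanishes outside $\{x,y\}$ and, by \eqref{unif}, its
values add up to zero. Thus
$D(\varphi,h_{x,y})=c\,[\varphi(x)-\varphi(y)]$ for a constant $c$
and all $\varphi$. The choice $\varphi=h_{x,y}$ gives
$c=\kappa\,\Cap_X(x,y)$. Therefore,
\begin{equation}
\label{harm}
6\,D(\varphi,f^{x,y})\;=\;R(x,y)\,[f(x)-f(y)]\,
[\varphi(x)-\varphi(y)]\;.
\end{equation}
Both the flow and the gradient will be compared with the quadratic
vector field
\begin{equation*}
v_z(u)\;=\;6\sum_{\{x,y\}}u_x\,u_y\,f^{x,y}(z)\;,\qquad
z\in S\,,\;\;u\in[0,\infty)^S\;.
\end{equation*}
Here and below, $\sum_{\{x,y\}}$ is a sum over unordered pairs of
distinct sites.

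\subsection{The flow}

For $i,j\ge0$, let $K(i,j)=\Lambda(i)+\Lambda(j)-\Lambda(i+j)$. For
$\zeta\in\mc H_{N-1}$, define $W_\zeta:S\to\bb R$ by
\begin{equation*}
W_\zeta\;=\;\frac6{N\theta_N}\sum_{\{x,y\}}c_{x,y}(\zeta)\,f^{x,y}\;,
\qquad
c_{x,y}(\zeta)\;=\;a(\zeta_x)\,a(\zeta_y)\,K(\zeta_x,\zeta_y)\;.
\end{equation*}

\begin{lem}
\label{lflow}
For every $F:\mc H_N\to\bb R$,
\begin{equation}
\label{div}
\<F,-G_N\>_{\mu_N}\;=\;\frac{\theta_N}{Z_N}
\sum_{\zeta\in\mc H_{N-1}}w(\zeta)\,D(F_\zeta,W_\zeta)\;.
\end{equation}
Moreover, $|\,N\,W_\zeta(z)-v_z(\zeta/N)\,|\le C/\log N$ for all
$\zeta\in\mc H_{N-1}$ and $z\in S$.
\end{lem}

\begin{proof}
We first claim that, for $x\ne y$,
\begin{equation}
\label{pair}
\sum_{\eta\in\mc H_N}w(\eta)\,(\eta_x-\eta_y)\,F(\eta)\;=\;
\sum_{\zeta\in\mc H_{N-1}}w(\zeta)\,c_{x,y}(\zeta)\,
[F_\zeta(x)-F_\zeta(y)]\;.
\end{equation}
Compare the coefficients of $F(\eta)$, with $i=\eta_x$ and
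$j=\eta_y$. After cancelling the common factor
$\prod_{z\ne x,y}a(\eta_z)^{-1}$, the claim becomes
\begin{equation*}
\frac{i-j}{a(i)\,a(j)}\;=\;K(i-1,j)\,\mb 1\{i\ge1\}
-K(i,j-1)\,\mb 1\{j\ge1\}\;.
\end{equation*}
If $i,j\ge1$, both sides are equal to $1/j-1/i$. If $ij=0$, the
identity holds because $K(0,\cdot)=K(\cdot,0)=1$. This proves
\eqref{pair}.

Since $R$ is symmetric,
\begin{equation*}
-\,G_N(\eta)\;=\;\frac1N\sum_{\{x,y\}}R(x,y)\,[f(x)-f(y)]\,
(\eta_x-\eta_y)\;.
\end{equation*}
Multiply by $\mu_N(\eta)F(\eta)$ and sum over $\eta$. Applying
\eqref{pair}, and then \eqref{harm} with $\varphi=F_\zeta$, gives
\eqref{div}.

For the second assertion, let $i=\zeta_x$, $j=\zeta_y$ and
$p=a(i)a(j)/N^2\in(0,1]$. As $\Lambda$ is increasing,
$\Lambda(i)+\Lambda(j)-\Lambda(N)\le K(i,j)\le\Lambda(N)$. By
\eqref{Lambda}, $|K(i,j)-\log N|\le2+\log(1/p)$, so that
$p\,|K(i,j)-\log N|\le3$. Also, $|p-ij/N^2|\le1/N$. Hence
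\begin{equation*}
\Big|\,\frac{c_{x,y}(\zeta)}{\theta_N}-\frac{\zeta_x\zeta_y}{N^2}\,\Big|
\;\le\;\frac3{\log N}+\frac1N\;\cdot
\end{equation*}
Summing over the pairs $\{x,y\}$ completes the proof.
\end{proof}

\subsection{The test function}

For $p,s\ge0$, let $\psi(p,s)=p^2s/(p+s)$, with $\psi(0,0)=0$. Away
from the origin,
\begin{equation}
\label{psi}
\partial_p\psi\;=\;\frac{ps\,(p+2s)}{(p+s)^2}\;,\qquad
p-\partial_s\psi\;=\;\frac{ps\,(2p+s)}{(p+s)^2}\;\cdot
\end{equation}
Both expressions lie between $0$ and $2ps/(p+s)\le\sqrt{ps}$. In
particular, $\psi$ is of class $C^1$ on $[0,\infty)^2$. Define the
$C^1$ function $V:[0,\infty)^S\to\bb R$ by
\begin{equation}
\label{V}
V(u)\;=\;\sum_{x\in S}f(x)\,(3u_x^2-2u_x^3)\;+\;
6\sum_{\{x,y\}}\,\sum_{z\ne x,y}f^{x,y}(z)\,\psi(u_xu_y,u_z)\;.
\end{equation}
On the simplex $\Sigma=\{u\in[0,\infty)^S:\sum_xu_x=1\}$, the first
sum prescribes the profile along the edges. The second one prescribes
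the derivatives transversal to them. Since $\psi(0,s)=0$, the function
$V$ takes the value $f(x)$ at the vertex $\mf d^x$.

\begin{lem}
\label{lgrad}
For all $u\in\Sigma$ and $z\in S$,
$|\,\partial_zV(u)-v_z(u)\,|\le C\sqrt{q(u)}$.
\end{lem}

\begin{proof}
On $\Sigma$, the derivative of the first sum in \eqref{V} is
\begin{equation*}
6\,f(z)\,u_z(1-u_z)\;=\;6\sum_{y\ne z}u_z\,u_y\,f^{z,y}(z)\;.
\end{equation*}
This is the contribution to $v_z(u)$ of the pairs which contain $z$.
In the second sum, $u_z$ appears in two ways. As the second argument
of $\psi$, it contributes
\begin{equation*}
6\sum_{\{x,y\}\not\ni z}f^{x,y}(z)\,(\partial_s\psi)(u_xu_y,u_z)\;.
\end{equation*}
By \eqref{psi}, this differs by at most $C\sqrt{q(u)}$ from the
contribution to $v_z(u)$ of the remaining pairs. As a factor of the
first argument, $u_z$ produces terms
$6f^{z,y}(z')\,u_y\,(\partial_p\psi)(u_zu_y,u_{z'})$ with $z$, $y$,
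$z'$ distinct. By \eqref{psi}, each of them is bounded by
$C\sqrt{q(u)}$.
\end{proof}

\subsection{The $H_{-1}$ estimate}

Let $V_N(\eta)=V(\eta/N)$.

\begin{prop}
\label{pmain}
We have $\|\ms L_NV_N-G_N\|_{-1}^2\le C/\log N$.
\end{prop}

\begin{proof}
For $\phi:S\to\bb R$, write $\osc\phi=\max\phi-\min\phi$. For
$\zeta\in\mc H_{N-1}$, let $E_\zeta=(V_N)_\zeta-W_\zeta$. Fix
$z,z'\in S$ and set $u^t=[\zeta+t\,\mf d^z+(1-t)\,\mf d^{z'}]/N$ for
$0\le t\le1$. Then
\begin{equation*}
N\,[\,(V_N)_\zeta(z)-(V_N)_\zeta(z')\,]\;=\;
\int_0^1(\partial_zV-\partial_{z'}V)(u^t)\,dt\;.
\end{equation*}
The point $u^t$ belongs to $\Sigma$ and lies within distance $1/N$ of
$\zeta/N$. The polynomials $v$ and $q$ are Lipschitz on $[0,1]^S$. By
Lemma \ref{lgrad}, the integral therefore differs from
$v_z(\zeta/N)-v_{z'}(\zeta/N)$ by at most $C\,[q(\zeta/N)+1/N]^{1/2}$.
Together with the second assertion of Lemma \ref{lflow}, this gives
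\begin{equation}
\label{osc}
N^2\,(\osc E_\zeta)^2\;\le\;
C\,\Big\{\,q(\zeta/N)+\frac1{(\log N)^2}\,\Big\}\;.
\end{equation}

The form $D$ is unchanged when constants are added to its arguments,
so $|D(\varphi,\phi)|\le C\osc\varphi\,\osc\phi$. By irreducibility,
$(\osc\varphi)^2\le C\,D(\varphi,\varphi)$. Subtract \eqref{div} from
\eqref{parts} with $F'=V_N$, and apply these two bounds and the
Cauchy--Schwarz inequality. For every $F$,
\begin{align*}
\<F,\ms L_NV_N-G_N\>_{\mu_N}^2
\;&=\;\Big(\frac{\theta_N}{Z_N}\sum_{\zeta\in\mc H_{N-1}}
w(\zeta)\,D(F_\zeta,E_\zeta)\Big)^2\\
&\le\;C\,\bb D_N(F)\;\frac{\theta_N}{Z_N}\sum_{\zeta\in\mc H_{N-1}}
w(\zeta)\,(\osc E_\zeta)^2\;,
\end{align*}
where we used \eqref{parts} with $F'=F$ to recognize $\bb D_N(F)$. As
$\theta_N=N^2\log N$, by \eqref{osc} and Lemma \ref{lthree} the
right-hand side is at most $C\,\bb D_N(F)/\log N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
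The functions $V_N$ and $G_N$ are obtained by evaluating at $\eta/N$
two fixed continuous functions on $\Sigma$, whose values at the vertex
$\mf d^x$ are $f(x)$ and $(Lf)(x)$. They are thus uniformly bounded,
and \eqref{P1} holds because $\ell_N/N\to0$. Condition \eqref{P2}
follows from Proposition \ref{pmain} and Theorem \ref{t2}. Hence (C1)
and (P) are in force, and Theorem \ref{t1} applies.
\end{proof}

\end{document}
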